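# A short proof that estimating metric Steiner tree below factor 2 takes $\tilde\Theta(n^{3/2})$ queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahabadi, Roghani, Tarnawski and Vakilian proved that estimating the cost of a metric Steiner tree within a factor slightly below 2 takes $n^{3/2\pm o(1)}$ distance queries. We give much shorter proofs of both their upper bound and their lower bound. The lower bound also improves, from $n^{3/2-\varepsilon}$ to $n^{3/2}/\log^5 n$.

## 1. Introduction

An instance consists of an $n$-point metric space $(V,w)$ and a set $T\subseteq V$ of $k$ terminals. Let $\mathrm{OPT}$ be the least weight of a tree containing $T$. An algorithm knows $V$ and $T$ and queries distances. A *$(2-\eta)$-estimate* is a number in $[\mathrm{OPT},(2-\eta)\mathrm{OPT}]$. The weight $L$ of a minimum spanning tree on $T$ satisfies $\mathrm{OPT}\le L\le 2\,\mathrm{OPT}$.

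**Previous results.** Chen, Khanna and Tan [1] proved bounds of $\tilde O(n^{13/7})$ and $\tilde\Omega(n^{6/5})$ queries for estimation below factor 2. These were improved to $\tilde O(n^{5/3})$ in [2] and to $\tilde\Omega(n^{7/5})$ in [3]. The best known bounds are due to Mahabadi, Roghani, Tarnawski and Vakilian [4]. They proved Theorem 1 below, and a lower bound of $\Omega_{\eta,s}(n^{3/2-1/(4s+10)})$ for every fixed $\eta$ and $s$. I know of no other proof of either result.

**Theorem 1.** There are an absolute constant $\eta_0>0$ and a randomized algorithm that outputs a $(2-\eta_0)$-estimate with probability at least $2/3$, using $\tilde O(n^{3/2})$ queries and time in the worst case.

**Theorem 2.** Fix $\eta\in(0,1)$ and let $n$ be large. Every randomized algorithm that outputs a $(2-\eta)$-estimate with probability at least $2/3$ on every $n$-point instance makes $\Omega_\eta(n^{3/2}/\log^5n)$ queries in expectation on some instance. The hard instances have $\lfloor n/2\rfloor$ terminals, and all nonzero distances lie in $\{n^{-3},1,2\}$.

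**What is new.** Theorem 2 implies the lower bound of [4] for every $s$, and it is tight up to logarithmic factors. The main contribution is the simpler proofs.

| Ingredient of [4] | Replaced here by |
|---|---|
| Tree-rewriting structure theorem with two statistics | One vertex cover number per scale, and one sum over a binary tree (Lemmas 2 and 3) |
| Random greedy matching on multigraphs, its round complexity, lazy ranks and capping | A memoryless recursion whose cost obeys a conservation law (Lemma 4) |
| Implicit random covers, and a reusable sample analysed through stability | Uniform samples and one expectation (Lemma 5) |
| Two-key experiment, entropy comparison, exchange arguments, five stopping rules and proposal model | Independent data read by a lazy oracle, and a codegree bound (Lemmas 8 and 9) |

Beyond textbook facts we use one external result, which [4] also uses.

**Theorem (Czumaj and Sohler [5]).** For each fixed $\nu>0$, one can compute in $\tilde O(k)$ time a number $\hat L$ that satisfies $L\le\hat L\le(1+\nu)L$ with probability at least $0.99$.

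**Borrowed ideas.**

- Exploring components through nets, reducing to matching, and covering frequent elements by random sets come from [5, 1, 2].
- Inequality (3) is a form of Zelikovsky's $5/3$ argument [6].
- Lemma 4 is a tree version of the local greedy oracles of [7, 8, 9]. Its invariant was suggested by the potential function of [10]. Recursive tests with fresh randomness also appear in [11, 12, 13].
- The lower bound keeps the camouflage and the matching-versus-star gadget of [1], the small public groups of centers of [3], and the moment-matched weights of [4]. Placing the weights on squares follows Špalek [14].

Arithmetic and random sampling have unit cost. We do not optimize $\eta_0$.

## 2. The algorithm

Assume that $k\ge2$ and that $n$ is large, since bounded $n$ can be solved by brute force.

At each distance scale $a$ we define a graph $H_a$ whose edges are profitable three-terminal stars. Write $\mathrm{vc}$ for the vertex cover number. We show that $\sum_a a\,\mathrm{vc}(H_a)$ is always $O(L-\mathrm{OPT})$, and that it is $\Omega(L)$ when $L\ge1.8\,\mathrm{OPT}$. We then estimate this sum.

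### 2.1 Scales and clusters

Let $G_t$ be the graph joining terminals at distance at most $t$, and let $\kappa(t)$ be its number of components. Kruskal's algorithm gives
$$L=\int_0^\infty(\kappa(t)-1)\,dt. \tag{1}$$

The *$r$-net* of a set is obtained by scanning it in input order and keeping each point that is farther than $r$ from those already kept. Doubling the spanning tree gives a tour of length at most $2L$. Hence:

> **(P)** Terminals with pairwise distances greater than $r$ number at most $\max(1,2L/r)$.

Suppose we know $\hat L\in[L,1.1L]$. Put
$$\gamma=1/100,\qquad \varepsilon=\lceil\log n\rceil^{-2},\qquad B=\varepsilon^{-2},\qquad X=nB.$$

Draw $\theta$ uniformly from $[\hat L,(1+\gamma)\hat L]$. The *scales* are the numbers $\theta(1+\gamma)^i$ for $i\in\mathbb Z$. The *levels* are the $O(\log n)$ scales in $[\hat L/n^3,\hat L]$. The *window* of a level $a$ is the set of scales in $[\gamma a,a]$. It has $J=O(1)$ elements.

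For a scale $s$, put $\rho=\varepsilon s$. A nonempty set $C\subseteq T$ is an *$s$-cluster* if its $\rho$-net, written $\mathrm{net}(C)$,

1. has at most $B$ points,
2. induces a connected subgraph of $G_s$, and
3. is at distance greater than $s+3\rho$ from $T\setminus C$.

**Lemma 1.**

(a) Every $s$-cluster is a component of $G_s$. Given $y\in T$, we can find the $s$-cluster containing $y$, or learn that there is none, in time $O(X)$.

(b) Let $\mathrm{bad}(s)$ count the components of $G_s$ that are not $s$-clusters. With probability $1-o(1)$ we have $\sum_s s\,\mathrm{bad}(s)=o(L)$, where $s$ ranges over the scales that lie in some window.

*Proof.* (a) An $s$-cluster $C$ is connected in $G_s$ by condition 2, and $w(C,T\setminus C)>s+2\rho$ by condition 3. So it is a component.

To find it, start with $P=\{y\}$. While some terminal $z$ has $2\rho<w(z,P)\le s+2\rho$, add $z$ to $P$. Give up if $|P|>B$. Finally, check whether $C'=\{z\in T:w(z,P)\le2\rho\}$ is an $s$-cluster. All this takes time $O(nB)$.

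Suppose that $y$ lies in an $s$-cluster $C$. Then $P\subseteq C'\subseteq C$. The points of $P$ are more than $2\rho$ apart, so $|P|\le|\mathrm{net}(C)|\le B$. At termination, every terminal within distance $s$ of $C'$ lies in $C'$. Hence $C'=C$.

(b) Apply (P) to the union of the nets of the components. At most $2L/(\rho B)=2\varepsilon L/s$ components violate condition 1. They contribute $O(\varepsilon L\log n)=o(L)$ to the sum.

A component of $G_s$ that is also a component of both $G_{s-2\rho}$ and $G_{s+3\rho}$ satisfies conditions 2 and 3. The other components number at most
$$F(s)=2\kappa((1-2\varepsilon)s)-2\kappa((1+3\varepsilon)s).$$
By the choice of $\theta$ and by (1),
$$\mathbb E\sum_s sF(s)\le\frac{1+\gamma}{\gamma}\int_0^\infty F=O(\varepsilon L).$$
Markov's inequality finishes the proof. ∎

### 2.2 The graphs $H_a$

Fix a level $a$ and put $m=\hat L/a\ge1$. Let $N_a$ be the $(\gamma a/4)$-net of $T$. By (P), $|N_a|=O(m)$.

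Call $a$ *coarse* if $m<\sqrt n/\varepsilon$, and *fine* otherwise. Let $T_a=N_a$ at coarse levels and $T_a=T$ at fine levels.

The vertices of $H_a$ are the pairs $(C,s)$ where $s$ is in the window of $a$ and $C$ is an $s$-cluster. Each such $C$ meets $N_a$, so there are $O(m)$ vertices. A point $v\in V$ is *near* $(C,s)$ if
$$w(v,\mathrm{net}(C))\le s-\gamma a.$$

The multigraph $H_a$ has one edge labelled $v$ between $(C,s)$ and $(C',s')$ whenever $v$ is near both and some triple $Y\subseteq T_a$ satisfies the following two conditions:

- its three points $y$ have distinct *patterns* $(\mathbf 1_{y\in C},\mathbf 1_{y\in C'})$;
- $\sum_{y\in Y}w(v,y)\le s+s'-\gamma a$.

The first condition forces $C\ne C'$. It also forces each of $C$ and $C'$ to contain some but not all of $Y$.

We measure the saving available at level $a$ as follows. For $Y\subseteq T$, let $c(Y)=\min_{v\in V}\sum_{y\in Y}w(v,y)$ be the cost of its cheapest star. For a family $\mathcal F$ of subsets of $T$, let $\kappa_{\mathcal F}(t)$ count the components of $G_t$ after each member of $\mathcal F$ is contracted. Define
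$$g(a)=\max_{\mathcal F}\Big[\int_{\gamma a/4}^{a}\big(\kappa(t)-\kappa_{\mathcal F}(t)\big)\,dt-\sum_{Y\in\mathcal F}c(Y)\Big]\ \ge0 .$$

Say that $Z\subseteq V$ *captures* $(C,s)$ if $w(C,Z)\le s-\gamma a/2$. This holds in particular if some point of $Z$ is near $(C,s)$.

**Lemma 2 (soundness).**

(a) $\sum_a g(a)=O(L-\mathrm{OPT})$.

(b) $\mathrm{vc}(H_a)=O(g(a)/a)$.

(c) Any $Z\subseteq V$ captures $O(g(a)/a+|Z|)$ vertices of $H_a$.

*Proof.* (a) The stars of $\mathcal F$, together with a minimum spanning tree of the contracted instance, connect $T$. Kruskal's formula therefore gives
$$L-\mathrm{OPT}\ge\int_0^\infty(\kappa-\kappa_{\mathcal F})-\sum_{Y\in\mathcal F}c(Y).$$
Split the levels into $O(1)$ classes so that the intervals $[\gamma a/4,a]$ within a class are disjoint. For one class, let $\mathcal F$ be the union of its optimal families. Enlarging a family cannot increase $\kappa_{\mathcal F}$, so the right side is at least the sum of $g(a)$ over the class.

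(b) Choose a maximal sequence of edges, with triples $Y_1,\dots,Y_j$, such that the two clusters of each edge avoid all earlier triples. By maximality, the vertices whose clusters meet $\bigcup_iY_i$ form a vertex cover. There are at most $3Jj$ of them.

Now contract the triples in order. When we reach an edge between $(C,s)$ and $(C',s')$, the set $C$ is still a union of components for $t\le s$, and likewise $C'$ for $t\le s'$. The patterns are distinct, so this contraction lowers the number of components by at least $\mathbf 1_{t\le s}+\mathbf 1_{t\le s'}$. It adds at least $s+s'-\gamma a/2$ to the integral and costs at most $s+s'-\gamma a$. Thus $g(a)\ge j\gamma a/2$.

(c) Suppose that $Z$ captures $h$ clusters of scale $s$. Join one terminal of each to a point of $Z$ by an edge of length at most $s-\gamma a/2$. The resulting stars lower the number of components by at least $h-|Z|$ for $t\le s$. Hence
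$$g(a)\ge(s-\gamma a/4)(h-|Z|)-h(s-\gamma a/2)\ge\gamma ah/4-a|Z|.$$
Sum over the $J$ scales of the window. ∎

**Lemma 3 (completeness).** If $L\ge1.8\,\mathrm{OPT}$ and the event of Lemma 1(b) holds, then $\sum_a a\,\mathrm{vc}(H_a)\ge L/50$.

*Proof.* By adding zero-length edges and shortcutting, turn an optimal tree into a rooted full binary tree whose leaves are the terminals. Its length is at most $\mathrm{OPT}$, and each node is a copy of a point of $V$.

*Step 1: one triple per node.* Working upwards, give each node $v$ a leaf $z_v$ below it that is nearest in the tree. An internal node inherits $z_v$ from one child. Let $x_v$ be the leaf given to its other child, and let $r_v\le\ell_v$ be the tree distances from $v$ to $z_v$ and $x_v$.

Let $o$ be the root. The paths from $v$ to $x_v$, together with the path from $o$ to $z_o$, partition the edges. So $r_o+\sum_v\ell_v\le\mathrm{OPT}$, and $v\mapsto x_v$ is a bijection from the internal nodes to $T\setminus\{z_o\}$.

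Order the terminals with $z_o$ first, followed by the $x_v$ in top-down order of $v$. Then $z_v$ precedes $x_v$. Let $b_v$ be the least $t$ at which the component of $x_v$ in $G_t$ contains an earlier terminal. Each component has exactly one first terminal, so (1) gives $\sum_vb_v=L$. Also $b_v\le w(x_v,z_v)$, so
$$\sigma_v:=r_v+\ell_v-b_v\ge0.$$

For an internal node $v\ne o$ with parent $p$, put
$$\Delta_v=b_v+b_p-w(v,x_v)-w(v,x_p)-w(v,z_p).$$
The terminals $z_p,x_p,x_v$ occur in this order, so $b_p\le w(x_p,z_p)$ and $b_v\le w(x_v,z_p)$. The triangle inequality through $v$ gives
$$w(v,x_v)\le b_v-\Delta_v,\qquad w(v,x_p)\le b_p-\Delta_v. \tag{2}$$

The node $v$ lies on the tree path from $z_p$ to $x_p$. So the three distances in $\Delta_v$ total at most $\ell_v+r_p+\ell_p$, which gives $\Delta_v\ge r_v-\sigma_v-\sigma_p$. Each node occurs at most three times as $v$ or $p$. Therefore
$$\sum_{v\ne o}\Delta_v\ \ge\ \sum_v r_v-r_o-3\sum_v\sigma_v\ =\ 3L-2\sum_v r_v-3\sum_v\ell_v-r_o\ \ge\ 3L-5\,\mathrm{OPT}. \tag{3}$$
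By hypothesis this is at least $2L/9$.

Let $M_v=\max(b_v,b_p)$. Then $\Delta_v\le M_v$ by (2), and $\sum_vM_v\le3L$. Call $v$ *useful* if $\Delta_v\ge M_v/20$ and $M_v\ge L/n^2$. The other nodes contribute at most $3L/20+L/n$ to (3). Hence
$$\sum_{v\text{ useful}}M_v\ge\tfrac{13}{180}L-o(L).$$

*Step 2: useful nodes give edges.* Let $s_v$ be the largest scale strictly below $b_v$, and let $C_v$ be the component of $x_v$ in $G_{s_v}$. The first terminal of $C_v$ is $x_v$, so the sets $C_v$ are distinct.

For useful $v$, the scale $a=\max(s_v,s_p)$ satisfies $M_v/1.01\le a<M_v$, so it is a level. Moreover
$$\Delta_v\ge5\gamma a,\qquad b_v\le s_v+\gamma a,\qquad b_p\le s_p+\gamma a.$$
By (2), $w(v,x_v)\le s_v-4\gamma a$ and $w(v,x_p)\le s_p-4\gamma a$. In particular, $s_v$ and $s_p$ lie in the window of $a$.

Suppose that $C_v$ and $C_p$ are clusters at their scales. Then $v$ is near both, since passing to a net adds at most $\varepsilon a$. The terminals $z_p,x_p,x_v$ have patterns $(0,0),(0,1),(1,*)$ with respect to $(C_v,C_p)$. Their distances to $v$ total
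$$b_v+b_p-\Delta_v\le s_v+s_p-3\gamma a.$$
Moving each to its nearest point of $T_a$ preserves the patterns and adds at most $3\gamma a/4$. So $H_a$ has an edge between $(C_v,s_v)$ and $(C_p,s_p)$.

Give this edge weight $a$. The useful nodes for which $C_v$ or $C_p$ is not a cluster lose total weight at most $(3/\gamma)\sum_ss\,\mathrm{bad}(s)=o(L)$. Each vertex meets at most three of our edges. Hence
$$\sum_a a\,\mathrm{vc}(H_a)\ge\frac{13L}{180\cdot3.03}-o(L)\ge\frac L{50}.\qquad∎$$

### 2.3 A memoryless test for vertex cover

Consider a loopless multigraph $H$ with $|H|$ vertices, accessed as follows.

- Each vertex $u$ has a finite list of *slots*. After $O(X)$ set-up time we know their number and can draw a uniform slot in constant time.
- Each edge at $u$ occupies exactly one slot of $u$. The other slots are empty.
- Each slot has a *price* in $[1,X]$, and occupied slots have price $X$. Testing a slot takes time $O(\text{price})$. It reveals the price and, if the slot is occupied, the other endpoint.

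Let $W_u$ be the total price of the slots of $u$.

**Lemma 4.** For every $W>0$ there is a randomized test, accepting each vertex $u$ with some probability $y_u$, such that
$$\tfrac14\mathrm{vc}(H)\le\sum_uy_u\le2\,\mathrm{vc}(H)+\sum_u\big(1-e^{-W_u/W}\big).$$
Its expected running times, summed over all $u$, total $O(|H|(X+W))$.

*Proof.* The test accepts $u$ if $\mathrm{Free}(u,1)$ returns false. Every call uses fresh randomness, and nothing is remembered between calls.

> $\mathrm{Free}(u,t)$:
>
> 1. Give each slot of $u$ a rate-1 Poisson clock on $[0,X/W]$. At each ring, test the slot and return false with probability $\text{price}/X$.
> 2. Give each slot a new rate-1 Poisson clock on $[0,t]$. Go through the rings in increasing order of time $\tau$, testing the slot each time. If it holds an edge $uu'$ and $\mathrm{Free}(u',\tau)$ returns true, return false.
> 3. Return true.

Rings are generated one at a time, in constant time each. If $D$ is the maximum degree, the expected number of calls at depth $j$ is at most $D^j/j!$. So all expectations below are finite.

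A call survives step 1 with probability $\pi_u=e^{-W_u/W}$. The expected price paid in that step is $X(1-\pi_u)\le X$.

Let $f_u(t)$ be the probability that $\mathrm{Free}(u,t)$ returns true. Put $h_u=\sum_{u'\sim u}f_{u'}$, counting neighbours with multiplicity. The rings whose recursive call returns true form a Poisson process of intensity $h_u$. Thus
$$f_u(t)=\pi_u\exp\Big(-\int_0^th_u\Big),\qquad \dot f_u=-f_uh_u,\qquad y_u=1-f_u(1).$$

*Accuracy.* For an edge $e=uu'$, put $x_e=\int_0^1f_uf_{u'}$. Then $y_u=1-\pi_u+\sum_{e\ni u}x_e$. Since $y_u\le1$, the vector $x$ is a fractional matching, so $\sum_ex_e\le\mathrm{vc}(H)$. This proves the upper bound.

For an edge $uu'$, the function $f_{u'}$ is nonincreasing, so $f_u(1)\le e^{-f_{u'}(1)}$. Since $z+e^{-z}\le1+1/e$ on $[0,1]$, we get $y_u+y_{u'}\ge1-1/e>1/2$. So $\{u:y_u\ge1/4\}$ is a vertex cover. This proves the lower bound.

*Time.* Let $\psi_u(t)$ be the expected price paid in all executions of step 2 during $\mathrm{Free}(u,t)$, including recursive calls. The call is still running at clock time $\tau$ with probability $f_u(\tau)$. Hence $\psi_u(0)=0$ and
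$$\dot\psi_u=f_u\Big(W_u+\sum_{u'\sim u}\psi_{u'}\Big),\qquad\text{so}\qquad \ddot\psi_u=-h_u\dot\psi_u+f_u\sum_{u'\sim u}\dot\psi_{u'}.$$
Sum the second equation over $u$. Adjacency is symmetric, so the two terms cancel and $\sum_u\ddot\psi_u=0$. Therefore
$$\sum_u\psi_u(1)=\sum_u\dot\psi_u(0)=\sum_uW_ue^{-W_u/W}\le|H|\,W.$$
Set-up and step 1 take expected time $O(X)$ per call. For a recursive call, we charge this to the price $X$ of the slot that caused it. ∎

### 2.4 Estimating one level

**Lemma 5.** For each level $a$, we can compute in expected time $\tilde O(n^{3/2})$ a number $\Phi_a$ such that, with probability $1-O(\varepsilon)$,
$$\tfrac14\mathrm{vc}(H_a)-\varepsilon m\le\Phi_a\le O\big(g(a)/a+\varepsilon m\big).$$

*Proof for coarse levels.* Compute $N_a$, and find all vertices of $H_a$ by applying Lemma 1(a) to its points. Then process each $v\in V$ in turn.

- If $v$ is near more than $1/\varepsilon$ undeleted vertices, delete them and add $v$ to a set $Z$.
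- Otherwise, list the edges labelled $v$ between undeleted vertices. There are at most $\varepsilon^{-2}$ pairs to test. Each test takes time $O(m)$: find the point of $T_a$ nearest to $v$ with each pattern.

The total time is $O(mX)=\tilde O(n^{3/2})$.

Take a maximal matching of the listed edges, and let $\Phi_a$ count the vertices that are deleted or matched. These vertices cover $H_a$, so $\Phi_a\ge\mathrm{vc}(H_a)$. At most $2\,\mathrm{vc}(H_a)$ vertices are matched. The deleted vertices are captured by $Z$, and $|Z|=O(\varepsilon m)$. Lemma 2(b,c) gives the upper bound.

*Proof for fine levels.* Let $Z$ consist of $\lceil\sqrt n\rceil=O(\varepsilon m)$ independent uniform points of $V$, and compute $w(y,Z)$ for all $y\in T$. Let $H$ be $H_a$ without the vertices captured by $Z$. Independently, put the terminals in uniformly random order.

*Slots.* The slots of a vertex $u$ of $H$ are the triples $(v,y,s)$ with $v$ near $u$, $y\in T$, and $s$ in the window. The points near $u$ can be listed in time $O(X)$. A slot is tested as follows.

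1. If $w(v,y)>s-\gamma a$ or $w(y,Z)\le s-\gamma a/2$, the slot is empty and has price 1.
2. Otherwise, scan the terminals in order until the first $y'$ with $w(v,y')\le s-\gamma a$ and $w(y,y')\le s$. If $y'\ne y$, the slot is empty, and its price is the number of terminals scanned.
3. Otherwise the price is $X$. Look for the $s$-cluster $C$ containing $y$. The slot holds the edge labelled $v$ from $u$ to $(C,s)$ if $H$ has this edge and $y$ is the first terminal of $C$ within distance $s-\gamma a$ of $v$. If not, the slot is empty. This can be checked in time $O(X)$.

For every edge of $H$, the terminal $y$ specified in step 3 exists and passes steps 1 and 2. So each edge occupies exactly one slot at each endpoint.

*Total price.* The price of $(v,y,s)$ does not depend on $u$. Let $P_v$ be the total price of all triples with first entry $v$. Then $W_u=\sum_{v\text{ near }u}P_v$. We claim that
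$$\mathbb E\sum_{v\in V}P_v=O(m\sqrt n\,X). \tag{4}$$

Triples stopped in step 1 contribute $O(n^2)$, which is within the bound. For the others, partition $T$ into $O(m)$ cells of diameter at most $\gamma a/2$ around the points of $N_a$. This partition is used only in the analysis.

Fix a cell $K$ and a scale $s$. Let $K_v=\{y\in K:w(v,y)\le s-\gamma a\}$, and suppose that exactly $d$ points $v$ have $K_v\ne\emptyset$. If $Z$ contains one of them, every triple $(v,y,s)$ with $y\in K$ stops in step 1. The probability that $Z$ contains none of them is at most $e^{-d/\sqrt n}$.

For each of these $d$ points $v$, the scan for any $y\in K_v$ ends no later than the first member of $K_v$. That member has expected position $(k+1)/(|K_v|+1)$, and no other member reaches step 3. So the triples $(v,y,s)$ with $y\in K_v$ have expected total price at most $k+X\le2X$.

The pair $(K,s)$ therefore contributes at most $2Xde^{-d/\sqrt n}\le2X\sqrt n$. This proves (4).

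*Applying the test.* Use Lemma 4 with $W=\sqrt n\,X/\varepsilon^2$. By (4) and Markov's inequality, $\sum_vP_v/W\le\varepsilon m$ with probability $1-O(\varepsilon)$. Assume this holds.

Consider a random set $Z'$ that contains each $v\in V$ independently with probability $1-e^{-P_v/W}$. Then $\mathbb E|Z'|\le\varepsilon m$. The probability that $Z'$ contains a point near $u$ is exactly $1-e^{-W_u/W}$. Averaging Lemma 2(c) over $Z'$ gives
$$\sum_u\big(1-e^{-W_u/W}\big)=O(g(a)/a+\varepsilon m).$$

Extend the test to $H_a$ by accepting every vertex captured by $Z$. Let $\Phi^*$ be the sum of all acceptance probabilities. Lemma 4 and Lemma 2(b,c) give
$$\tfrac14\mathrm{vc}(H_a)\le\Phi^*\le O(g(a)/a+\varepsilon m).$$

*Sampling.* Select each pair $(y,s)$, with $y\in T$ and $s$ in the window, independently with probability $\xi=1/(\varepsilon^3m)$. For each selected pair in which $y$ is the first terminal of an $s$-cluster $C$, run the test on $(C,s)$. Let $\Phi_a$ be the number of acceptances divided by $\xi$.

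This has mean $\Phi^*$ and variance $O(m/\xi)=O(\varepsilon^3m^2)$. By Chebyshev's inequality, $|\Phi_a-\Phi^*|\le\varepsilon m$ with probability $1-O(\varepsilon)$. Since $m\ge\sqrt n$, the expected total time is
$$O\big(n^{3/2}+\xi nX+\xi m(X+W)\big)=\tilde O(n^{3/2}).\qquad∎$$

### 2.5 Proof of Theorem 1

Compute $\Phi=\sum_aa\Phi_a$. There are $O(\log n)$ levels, each has $am=\hat L$, and $\varepsilon\log n=o(1)$. So, by Lemmas 1–3 and 5, both of the following hold with probability $1-o(1)$:

- $\Phi\le O(L-\mathrm{OPT})+o(L)$;
- if $L\ge1.8\,\mathrm{OPT}$, then $\Phi\ge L/200-o(L)\ge\hat L/300$.

By the first statement, there is an absolute constant $\nu\in(0,1/20]$ such that $\Phi\ge\hat L/300$ implies $\mathrm{OPT}\le(1-\nu)L$. The constants so far used only $\hat L\in[L,1.1L]$. We may therefore obtain $\hat L$ from the Czumaj–Sohler theorem with this $\nu$.

If $\Phi\ge\hat L/300$, output $(1-\nu)\hat L$. This lies between $\mathrm{OPT}$ and $(1-\nu^2)L\le(2-2\nu^2)\mathrm{OPT}$.

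Otherwise output $\hat L$. In this case $L<1.8\,\mathrm{OPT}$, so $\hat L$ lies between $\mathrm{OPT}$ and $1.89\,\mathrm{OPT}$.

Thus $\eta_0=2\nu^2$ works. Abort after 20 times the bound on the expected running time. The total failure probability is at most $0.01+0.05+o(1)<1/3$. ∎

## 3. The lower bound

Notation starts afresh. We hide about $\sqrt n$ special terminals, each of which takes about $n$ queries to find. The YES and NO distributions differ only in certain coins attached to terminals, and any $\lceil\log_2 n\rceil$ coins of one terminal look the same in both. A coin matters only after two terminals of one block have been found. We show that too few coins ever matter.

Put
$$\delta=\eta/40,\qquad k=\lfloor n/2\rfloor,\qquad m=\sqrt n,\qquad s=\lceil\log_2n\rceil,$$
$$d=\lceil s^2/\delta^3\rceil,\qquad A=\lceil\delta m\rceil,\qquad N=\lfloor k/(6d)\rfloor,\qquad \mu=\delta m/N.$$

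### 3.1 The instances

**Lemma 6.** There are distributions $\nu_{\rm yes}$ and $\nu_{\rm no}$ on $[0,1]$ with the same first $s$ moments, such that $\nu_{\rm yes}$ is supported on $[\delta/s^2,1]$ and $\nu_{\rm no}(\{0\})\ge1-7\delta$.

*Proof.* Let $f$ be a polynomial of degree at most $s$. Then $P(j)=(f(j^2)-f(\delta))/(j^2-\delta)$ is an even polynomial of degree less than $2s$. So its $2s$-th finite difference vanishes:
$$\sum_{j=-s}^s(-1)^j\binom{2s}{s+j}P(j)=0.$$
For $1\le j\le s$, put
$$\alpha_j=\frac{2\delta}{j^2-\delta}\binom{2s}{s+j}\Big/\binom{2s}{s}\le\frac{4\delta}{j^2}.$$
The identity rearranges to
$$f(0)+\sum_{j\text{ odd}}\alpha_jf(j^2)+\sum_{j\text{ even}}\alpha_jf(\delta)=f(\delta)+\sum_{j\text{ odd}}\alpha_jf(\delta)+\sum_{j\text{ even}}\alpha_jf(j^2).$$
Each side integrates $f$ against a positive measure of mass $1+\sum_j\alpha_j\le1+7\delta$. Normalize both measures and divide their points by $s^2$. The left side gives $\nu_{\rm no}$ and the right side gives $\nu_{\rm yes}$. ∎

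There are $k$ terminals. Among the nonterminals, fix $N$ disjoint public *blocks* of $6d$ *centers* each. Draw the following data independently.

- Each terminal has a *type*. It is *special* with probability $m/k$, and *ordinary* otherwise.
- Each terminal has a uniform *colour* in $\{1,\dots,A\}$.
- Each terminal is *linked* to each block with probability $d/m$.
- Each block is *marked* with probability $\mu$.
- Each terminal $x$ has a *weight* $W_x$, drawn from $\nu_{\rm yes}$ in the YES case and from $\nu_{\rm no}$ in the NO case. Given $W_x$, it has one independent *coin* per block, which shows heads with probability $W_x$.

The *members* of a block are the special terminals linked to it. They are split into *classes*. In a marked block, the members whose coins for that block show heads form one class, the *hub*. All other members, including all members of unmarked blocks, form singleton classes.

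Assign the classes of each block to distinct centers of that block, uniformly at random. If a block *overflows*, meaning that it has more than $6d$ members, assign nothing in it.

Two ordinary terminals of the same colour are at distance $n^{-3}$. A center is at distance 1 from the terminals of its class. All other distances are 2. This is a metric, because the pairs at distance $n^{-3}$ form disjoint cliques that touch no pair at distance 1.

A binomial variable exceeds any $t\ge6\cdot\text{mean}$ with probability at most $2^{-t}$. A block has $d$ members on average, and two terminals have $Nd^2/m^2\le d/12$ common linked blocks on average. So, with probability $1-o(1)$:

> **(G)** No block overflows, and any two terminals have at most $d$ common linked blocks.

**Lemma 7.** With probability $1-o(1)$, a YES instance has $\mathrm{OPT}\le(1+11\delta)m$, and a NO instance has $\mathrm{OPT}\ge(2-15\delta)m$. The ratio of these bounds exceeds $2-\eta$.

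*Proof.* All the counts below hold with probability $1-o(1)$ by Chernoff bounds.

*YES.* There are $(1+o(1))m$ special terminals, between $\delta m/2$ and $2\delta m$ marked blocks, and no overflows. Given such marks, each terminal is independently special and in no hub with probability at most
$$\frac mk\exp\Big(-\frac{\delta m}2\cdot\frac dm\cdot\frac\delta{s^2}\Big)\le\frac mk\,e^{-1/(2\delta)}\le\frac{\delta m}k.$$
So at most $2\delta m$ special terminals lie in no hub.

Join every other special terminal to the center of one of its hubs, at cost 1 each. Connect the ordinary terminals within each colour, at total cost less than 1. At most $4\delta m+A$ pieces remain, and they can be joined at cost 2 each. The total is at most $(1+10\delta+o(1))m$.

*NO.* At least $(1-7\delta-o(1))m$ special terminals have weight zero. Such a terminal $x$ lies only in singleton classes. Consider the set consisting of $x$ and its assigned centers. These sets are disjoint, and every edge leaving one has length 2.

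Root any Steiner tree. Each of these sets that avoids the root contains a tree vertex whose parent edge leaves the set, and these edges are distinct. So $\mathrm{OPT}\ge(2-14\delta-o(1))m$.

Finally, $(2-\eta)(1+11\delta)\le2-18\delta<2-15\delta$. ∎

### 3.2 A lazy oracle

Fix a deterministic algorithm that makes at most $q$ queries. We answer them while reading the hidden data only as needed. To *touch* a terminal is to read its type. A special terminal that has been touched is *found*.

- **Two terminals.** Test whether their colours are equal. If not, answer 2. If so, touch both. Answer $n^{-3}$ if both are ordinary, and 2 otherwise.
- **A terminal $x$ and a center $c$.** Read the link between $x$ and the block of $c$. If it is absent, answer 2. Otherwise touch $x$, and answer 2 if $x$ is ordinary. If $x$ is special, *place* it in the block, unless this was done before. Answer 1 if its center is $c$, and 2 otherwise.
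- **Any other pair.** Answer 2.

The first member placed in a block receives a uniformly random center, and no mark or coin is read.

To place a later member $x$, we *open* the block, which means that we read its mark. If it is marked, we also read this block's coins of $x$ and of the members already placed. If $x$ is in the class of an already placed member, it receives the same center. Otherwise it receives a uniformly random unused center, or an arbitrary center if none is left.

This procedure reveals a uniformly random injection one value at a time. So, given any data without overflow, the answers have exactly the same distribution as on the true instance. The two transcript distributions therefore differ by $o(1)$ in total variation.

**Lemma 8.** The expected number of found terminals is at most $2qd/k$.

*Proof.* We first count touched terminals. At most $4q/A$ terminals take part in $A/2$ or more queries. Now consider a query involving an untouched terminal $x$ that has taken part in fewer than $A/2$ queries.

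Suppose the other point is a terminal. Condition on everything read so far and on all other colours. All earlier colour tests of $x$ were negative, so its colour is uniform on a set of at least $A/2$ values. Thus $x$ is touched with probability at most $2/A$.

Suppose the other point is a center. The relevant link is either unread or known to be absent. Thus $x$ is touched with probability at most $d/m$.

Since $4/A\le d/m$, the expected number of touched terminals is at most
$$4q/A+q\max(4/A,d/m)\le2qd/m.$$
A terminal's type is unread until it is first touched. At that moment it is special with probability $m/k$. ∎

Now set
$$r=\Big\lfloor\frac s{11d\mu}\Big\rfloor,\qquad q=\Big\lfloor\frac{rk}{40d}\Big\rfloor .$$
Since $\mu=\Theta_\eta(d/\sqrt n)$ and $d=\Theta_\eta(\log^2n)$, we have $r=\Theta_\eta(\sqrt n/\log^3n)$ and $q=\Theta_\eta(n^{3/2}/\log^5n)$.

**Lemma 9.** The YES and NO transcripts of the lazy oracle have total variation distance at most $1/20+o(1)$.

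*Proof.* Stop the run just before it would read $s+1$ distinct coins of one terminal.

A prescribed outcome of at most $s$ coins of $x$ has probability $\mathbb E[W_x^i(1-W_x)^j]$ with $i+j\le s$. By Lemma 6, this is the same in both cases. The coins of different terminals are independent of each other and of the types, colours, links and marks. So every stopped run has the same probability in both cases. It remains to bound the probability of stopping, which we do in the unstopped run.

By Lemma 8 and Markov's inequality, more than $r$ terminals are found with probability at most $1/20$. Suppose that at most $r$ are found and that (G) holds. Fix a terminal $x$. Every opened block has two found members, so it is linked to a found terminal other than $x$. By (G), at most $dr$ opened blocks are linked to $x$.

A coin of $x$ is read only in a marked, opened block linked to $x$. So if $s+1$ coins of $x$ are read, then at least $s+1$ of the first $dr$ opened blocks linked to $x$ are marked.

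We bound this last event without conditioning on the number of found terminals. Even given all the links, the mark of a newly opened block is independent of the past. So the event has probability at most
$$\binom{dr}{s+1}\mu^{s+1}\le\Big(\frac{e\,dr\mu}{s+1}\Big)^{s+1}\le4^{-s}\le n^{-2}.$$
A union bound over $x$ completes the proof. ∎

### 3.3 Proof of Theorem 2

Suppose that an estimator makes at most $q/20$ queries in expectation on every instance. Truncate it after $q$ queries. By Markov's inequality, this lowers its success probability by at most $1/20$.

Draw a YES or a NO instance, each with probability $1/2$. Guess YES exactly when the estimate is below $(2-15\delta)m$. By Lemma 7, the guess is correct with probability at least $2/3-1/20-o(1)>0.6$.

On the other hand, fix the estimator's random bits. By Lemma 9 and the comparison with the lazy oracle, the two transcript distributions are within $1/20+o(1)$ in total variation. So the guess is correct with probability at most $1/2+1/40+o(1)$. Averaging over the random bits gives a contradiction.

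Hence some instance requires more than $q/20=\Omega_\eta(n^{3/2}/\log^5n)$ queries in expectation. ∎

## References

1. Y. Chen, S. Khanna, Z. Tan. Query complexity of the metric Steiner tree problem. SODA 2023. arXiv:2211.03893.
2. S. Mahabadi, M. Roghani, J. Tarnawski, A. Vakilian. Sublinear metric Steiner tree via improved bounds for set cover. ITCS 2025. arXiv:2411.09059.
3. S. Mahabadi, J. Tarnawski, A. Vakilian. A better lower bound for sublinear metric Steiner tree. arXiv:2610.41666, 2026.
4. S. Mahabadi, M. Roghani, J. Tarnawski, A. Vakilian. Tight bounds for sublinear metric Steiner tree. arXiv:2611.11986, 2026.
5. A. Czumaj, C. Sohler. Estimating the weight of metric minimum spanning trees in sublinear time. *SIAM J. Comput.* 39 (2009).
6. A. Zelikovsky. An 11/6-approximation algorithm for the network Steiner problem. *Algorithmica* 9 (1993), 463–470.
7. H. N. Nguyen, K. Onak. Constant-time approximation algorithms via local improvements. FOCS 2008.
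8. Y. Yoshida, M. Yamamoto, H. Ito. An improved constant-time approximation algorithm for maximum matchings. STOC 2009.
9. S. Behnezhad. Time-optimal sublinear algorithms for matching and vertex cover. FOCS 2021. arXiv:2106.02942.
10. M. Dalirrooyfard, K. Makarychev, S. Mitrović. A simple average-case analysis of recursive randomized greedy MIS. arXiv:2604.01462, 2026.
11. M. Kapralov, S. Mitrović, A. Norouzi-Fard, J. Tardos. Space efficient approximation to maximum matching size from uniform edge samples. SODA 2020.
12. A. Farhadi, M. Hajiaghayi, M. Monemizadeh. Constant-factor matching-size estimation in random-order streams. arXiv:2611.21294, 2026.
13. E. Cohen, M. Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\varepsilon)}$ queries. arXiv:2611.06024, 2026.
14. R. Špalek. A dual polynomial for OR. arXiv:0803.4516, 2008.
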